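\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\adj}{{\rm adj}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{On the universality of deformations of compact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every foliation of a closed manifold becomes, after taking the product with a nilmanifold, an arbitrarily small deformation of a foliation by compact tori. Moreover, the deformations of one principal torus bundle contain the transverse dynamics of all foliations of given dimension and codimension. As an application, every closed connected manifold of positive dimension is the generic leaf of a real analytic compact foliation that is neither Hausdorff nor rigid.
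\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation of a closed manifold is called {\bf compact} when all of its leaves are compact, and {\bf compact Hausdorff} when in addition its space of leaves is Hausdorff. Fibrations are the basic examples. A compact Hausdorff foliation of a connected manifold has a {\bf generic leaf} $L_0$. By a theorem of del Hoyo and Fernandes \cite{dhf}, which parallels the earlier stability theorems of \cite{er,lr}, such a foliation of positive codimension is {\bf rigid} precisely when $H^1(L_0,\R)=0$.

\smallskip

This leaves two questions. Which foliations lie near a compact foliation that is not rigid? And what survives without the Hausdorff hypothesis? One could expect the nearby foliations to be rather special. Those near a product $\T^k\times B$, for instance, are suspensions of commuting diffeomorphisms. We show that, up to a trivial factor, there is no restriction at all. Write $\F\times 0_Z$ for the foliation of $M\times Z$ with leaves $L\times\{z\}$, where $L$ is a leaf of $\F$.

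\begin{theorem}\label{thm:main}
Let $\F$ be a foliation of dimension $k\geq 1$ on a closed manifold $M$. There are a closed nilmanifold $Z$, a compact foliation $\F_0$ of $M\times Z$ whose leaves are all $k$-tori, and a deformation $\{\F_t\}_{t\in\R}$ of $\F_0$, such that $\F_t$ is isotopic to $\F\times 0_Z$ for every $t\neq 0$. Furthermore:
\begin{enumerate}[(i)]
\item $Z$ and $\F_0$ depend only on the isomorphism class of the bundle $T\F\to M$;
\item if $\F$ is real analytic, the deformation can be chosen real analytic;
\item $\F_0$ can be chosen to be a principal torus bundle if and only if $T\F$ is trivial.
\end{enumerate}
\end{theorem}

If we only care about transverse dynamics, then the central foliation can always be taken Hausdorff, and it can even be fixed once and for all.

\begin{theorem}\label{thm:universal}
Given $n\geq k\geq 1$, there is a principal torus bundle with closed total space $P$ that has the following property. For every $k$-dimensional foliation $\F$ of a closed $n$-manifold $M$, the foliation of $P$ by fibres has a deformation $\{\F_t\}_{t\in\R}$, and a nonempty open saturated set $O\subset P$, such that for each $t\neq 0$:
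\begin{enumerate}[(i)]
\item the leaves of $\F_t$ outside $O$ are the original fibres;
\item $\F_t|_O$ is the pullback of $\F\times 0_Y$, for some manifold $Y$, by a fibre bundle $O\to M\times Y$ with closed simply connected fibres.
\end{enumerate}
\end{theorem}

These results have consequences for rigidity, proved in Section \ref{sec:large}. Every closed connected manifold of positive dimension, for example $\Ss^2$, is the generic leaf of an analytic compact foliation that is not Hausdorff and not rigid. So the criterion $H^1(L_0,\R)=0$ fails without the Hausdorff hypothesis, and no assumption on the generic leaf can replace that hypothesis. In large codimension, every compact Hausdorff foliation, rigid or not, is the limit point of no obstruction in the following sense: on its own manifold, it can be moved through isotopic foliations to a compact foliation that is not Hausdorff. Finally, any two closed connected orientable $3$-manifolds occur as fibres in one smooth family of fibrations.

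\smallskip

The case of Theorem \ref{thm:main} in which $M$ is a circle is the counterexample to the {\bf periodic orbit conjecture} of Sullivan and Thurston \cite{s}, and the use of a {\bf Heisenberg group} is Thurston's idea. Related examples and positive results can be found in \cite{ems,ev,ri,v}. Spherical leaves degenerating to noncompact leaves go back to Reeb \cite{r}, see also \cite{le}. We combine Thurston's idea with a version of the {\bf universal connections} of Narasimhan and Ramanan \cite{nr}. The result is a polynomial differential operator that turns the anchor of a possibly degenerate foliation into a regular foliation, inserting tori where the anchor fails to be injective. Since it accepts degenerate anchors it can be iterated, and this is what removes every assumption on $T\F$. Theorem \ref{thm:universal} is similar in spirit to the universality of maps close to the identity found by Turaev \cite{t}, although the mechanism is different.

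\smallskip

Two limitations should be stated. The factor $Z$ cannot be dropped, as a foliation with a single leaf shows, and the one we construct has very large dimension. Also, the bases of our torus bundles have zero Euler characteristic. We therefore do not settle Rosenberg's question of whether small smooth deformations of $\T^k\times B$ keep a compact leaf when $\chi(B)\neq 0$; see \cite{b,bh} for known cases.

\section{Preliminaries}

We identify a foliation with its tangent distribution. A {\bf deformation} of $\F_0$ is a family of foliations $\F_t$ of $M$, with $t$ in an interval around $0$, that together form a smooth vector bundle over the product of $M$ with the interval. It is {\bf analytic} if this bundle is. We call $\F_0$ {\bf rigid} if every deformation is, for small $t$, the image of $\F_0$ under an isotopy. Two foliations are {\bf isotopic} if a diffeomorphism isotopic to the identity carries one to the other.

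\smallskip

It will be essential to work with objects that may degenerate. Let $E\to P$ be a vector bundle of rank $k\geq 1$. An {\bf anchor} is any bundle map $\rho:E\to TP$. Its {\bf regular set} is the open set $U_\rho\subset P$, possibly empty, over which $\rho$ is injective. We say that $\rho$ is {\bf involutive} if $\rho(E)$ is an involutive distribution on $U_\rho$, and then $\F_\rho$ denotes the resulting foliation of $U_\rho$. Nothing is required outside $U_\rho$, so the zero anchor is involutive. Pullbacks of $E$ will also be denoted by $E$.

\smallskip

Every closed manifold carries a compatible real analytic structure. By Morrey's embedding theorem \cite{m} and the Weierstrass approximation theorem, the analytic maps from a closed analytic manifold to a Euclidean space, a sphere or a Grassmannian are $C^1$-dense among the smooth ones. The usual smooth statements thus give the following.

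\begin{lemma}[cf. \cite{hi,m}]\label{lem:analytic}
Let $M$ be a closed analytic manifold of dimension $n$.
\begin{enumerate}[(i)]
\item $M$ embeds analytically in the unit sphere of $\R^{2n+2}$.
\item Every vector bundle of rank $k$ over $M$ is isomorphic to an analytic subbundle of $M\times\R^{n+k}$.
\item Analytic subbundles of trivial bundles over $M$ that are smoothly isomorphic are analytically isomorphic.
\end{enumerate}
\end{lemma}

We will also use the standard fact that a stably trivial vector bundle is trivial when its rank exceeds the dimension of the base.

\smallskip

Given $m,k\geq 1$, the {\bf Heisenberg group} is the manifold
$$N=\R^m\times\Hom(\R^m,\R^k)\times\R^k$$
with the product
$$(x,Y,z)\cdot(x',Y',z')=(x+x',\ Y+Y',\ z+z'+Yx').$$
We identify its Lie algebra $\mathfrak n$ with the same vector space. The left invariant Maurer--Cartan form is then
\begin{equation}\label{eq:mc}
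\omega=(\d x,\ \d Y,\ \d z-Y\d x).
\end{equation}
The points with integer entries form a cocompact lattice $\Lambda$, and $Z=\Lambda\backslash N$ is a closed connected analytic manifold, a {\bf Heisenberg nilmanifold}. Left invariant vector fields descend to $Z$ and give an identification $TZ=Z\times\mathfrak n$. The group $N$ acts on $Z$ on the right. The central subgroup $\{(0,0,z)\}$ meets $\Lambda$ in $\Z^k$, so it induces a free action of $\T^k=\R^k/\Z^k$. We call its orbits the {\bf central tori}.

Every smooth map $g:U\to N$ defines a {\bf gauge transformation}
$$\Phi_g:U\times Z\to U\times Z,\qquad \Phi_g(p,w)=(p,\ w\cdot g(p)).$$
Multiplying the three components of $g$ by $\lambda\in[0,1]$ gives an isotopy $\Phi_{\lambda g}$ from the identity to $\Phi_g$, through diffeomorphisms that cover the identity of $U$.

\begin{lemma}\label{lem:gauge}
If $\F$ is a foliation of $U$, then the tangent space of $\Phi_g(\F\times 0_Z)$ at $(p,w)$ is
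$$\{(v,\ g^*\omega(v)) : v\in T_p\F\}\subset T_pU\times\mathfrak n.$$
\end{lemma}

\begin{proof}
A curve in a leaf of $\F\times 0_Z$ has the form $(p(s),\Lambda a)$, with $a\in N$ fixed. Its image is $(p(s),\Lambda a\,g(p(s)))$. Since $\omega$ is left invariant, the velocity of the second component is $g^*\omega(\dot p(s))$.
\end{proof}

Because of the quadratic term in \eqref{eq:mc}, a gauge transformation of large amplitude tilts the leaves towards the central tori. This is how Thurston's example works.

\begin{example}[cf. \cite{s}]
Take $m=k=1$, let $U=\Ss^1$ be foliated by one leaf, and for $t\neq0$ put
$$g(\theta)=\Big(\frac{\cos\theta}{t},\ \frac{\sin\theta}{t},\ \frac{\sin 2\theta}{4t^2}\Big).$$
By Lemma \ref{lem:gauge}, the foliation $\Phi_g(\F\times0_Z)$ is spanned by the vector field
$$\big(t^2\partial_\theta,\ (-t\sin\theta,\ t\cos\theta,\ 1/2)\big).$$
This field is still defined and nowhere zero at $t=0$, where its orbits are the central circles. We obtain a family of circle fibrations of $\Ss^1\times Z$, in which the length of the fibres tends to infinity as $t\to0$ with $t\neq 0$.
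\end{example}

\section{Proof of the main theorem}

By a {\bf polynomial operator} on anchors we mean a rule whose output is given, in local trivializations, by polynomials with analytic coefficients in the entries of the input and finitely many of their derivatives. A composition of polynomial operators is again one. Such an operator takes smooth families of anchors to smooth families, and analytic families to analytic families.

The next proposition is the basic step. It enlarges the regular set of an anchor, at the cost of one Heisenberg factor.

\begin{proposition}\label{prop:step}
Let $P$ be a closed analytic manifold, $E\to P$ an analytic Euclidean vector bundle of rank $k$, and $\alpha:E\to P\times\R^k$ an analytic bundle map. There are a Heisenberg nilmanifold $Z$, depending only on $\dim P$ and $k$, and a polynomial operator taking each anchor $\rho:E\to TP$ to an anchor $\rho':E\to T(P\times Z)$, such that:
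\begin{enumerate}[(a)]
\item over $U_\rho$ there are a positive function $h$ and a map $g:U_\rho\to N$, both depending smoothly on parameters when $\rho$ does, with
$$\rho'(e)=h\cdot\big(\rho(e),\ g^*\omega(\rho(e))\big);$$
\item over $P\setminus U_\rho$ we have $\rho'(e)=\big(0,\ (0,0,\alpha(e))\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=2\dim P+2$, and use Lemma \ref{lem:analytic} to fix an analytic embedding $f:P\to\R^m$ with $|f|=1$. Given $\rho$, define
$$D=\d f\circ\rho:E\to\R^m,\qquad \delta=\det(D^*D),\qquad B=\alpha\circ\adj(D^*D)\circ D^*,$$
where $\adj$ denotes the adjugate of an endomorphism. Thus $\delta:P\to\R$ and $B:P\to\Hom(\R^m,\R^k)$ are functions that are polynomial in $\rho$. As $f$ is an immersion, $\delta$ is positive on $U_\rho$ and zero elsewhere. We have two identities:
\begin{equation}\label{eq:B}
B\,\d f(\rho(e))=\delta\,\alpha(e),\qquad Bf=0.
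\end{equation}
The first holds because $\adj(D^*D)\,D^*D=\delta\cdot\id$. The second holds because $|f|$ is constant, so that $\langle D^*f,e\rangle=\langle f,\d f(\rho(e))\rangle=0$ for all $e$.

Consider the $1$-forms
$$\xi=\delta^2\,\d f-3\delta f\,\d\delta,\qquad \eta=-\delta^2\,\d B+3\delta B\,\d\delta,$$
which are defined on all of $P$, and set
\begin{equation}\label{eq:step}
\rho'(e)=\Big(\delta^5\rho(e),\ \big(\xi(\rho(e)),\ \eta(\rho(e)),\ \alpha(e)\big)\Big)\in TP\times\mathfrak n.
\end{equation}
This is a polynomial operator. Both $\xi$ and $\eta$ vanish wherever $\delta$ does, which gives (b).

For (a), take $h=\delta^5$ and
$$g=\big(\delta^{-3}f,\ -\delta^{-3}B,\ 0\big):U_\rho\to N.$$
By \eqref{eq:mc}, the first two components of $\delta^5g^*\omega$ are $\delta^5\d(\delta^{-3}f)=\xi$ and $-\delta^5\d(\delta^{-3}B)=\eta$. The third one is
$$\delta^{2}B\,\d(\delta^{-3}f)=\delta^{-1}B\,\d f-3\delta^{-2}(Bf)\,\d\delta=\delta^{-1}B\,\d f,$$
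where we used the second identity in \eqref{eq:B}. By the first identity, its value on $\rho(e)$ is $\alpha(e)$. Comparing with \eqref{eq:step} proves (a).
\end{proof}

Let us read off what this construction does to the leaves.

\begin{proposition}\label{prop:leaves}
In Proposition \ref{prop:step}, let $A\subset P$ be the open set over which $\alpha$ is invertible. Then $U_{\rho'}=(U_\rho\cup A)\times Z$. If $\rho$ is involutive, then so is $\rho'$, and the leaves of $\F_{\rho'}$ are of two kinds:
\begin{enumerate}[(a)]
\item the submanifolds $\Phi_g(L\times\{w\})$, with $L$ a leaf of $\F_\rho$ and $w\in Z$;
\item the central tori of $\{p\}\times Z$, with $p\in A\setminus U_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The description of $U_{\rho'}$ is immediate from Proposition \ref{prop:step}. Over $U_\rho$, Lemma \ref{lem:gauge} shows that the image of $\rho'$ is $\Phi_g(\F_\rho\times0_Z)$, which is involutive. Over the interior of $A\setminus U_\rho$, the image is the tangent distribution of the $\T^k$-orbits, which is also involutive. These two open sets are together dense in $U_\rho\cup A$. Involutivity is a closed condition, so it holds on all of $U_{\rho'}$.

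Each central torus over a point of $A\setminus U_\rho$ is a compact connected integral manifold of dimension $k$, hence a leaf. These tori fill the complement of $U_\rho\times Z$ in $U_{\rho'}$. Therefore $U_\rho\times Z$ is saturated, and its leaves are those of $\Phi_g(\F_\rho\times 0_Z)$.
\end{proof}

When $E$ is not trivial, no single $\alpha$ is invertible everywhere. We therefore repeat the step with several choices of $\alpha$. Later steps do not destroy the tori created earlier, since they replace each existing leaf by graphs over it.

\begin{proposition}\label{prop:theta}
Let $V$ be a closed analytic manifold of dimension $n$, and let $E$ be an analytic subbundle of rank $k$ of $V\times\R^{n+k}$. There are a closed connected nilmanifold $Z$, depending only on $n$ and $k$, and a polynomial operator $\Theta$ taking each anchor $\rho:E\to TV$ to an everywhere injective anchor $\Theta(\rho):E\to T(V\times Z)$. If $\rho$ is involutive, then the image of $\Theta(\rho)$ is a foliation of $V\times Z$, also denoted by $\Theta(\rho)$, and:
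\begin{enumerate}[(a)]
\item $U_\rho\times Z$ is saturated, and the foliation on it is $\Phi_\rho^1(\F_\rho\times0_Z)$. Here $\Phi^\lambda_\rho$, for $\lambda\in[0,1]$, is an isotopy of $U_\rho\times Z$ that starts at the identity, covers the identity of $U_\rho$, and depends smoothly on parameters when $\rho$ does;
\item every other leaf is a $k$-torus contained in a set of the form $\{x\}\times Z$.
\end{enumerate}
If $E=V\times\R^k$, the same conclusions hold with $Z$ a single Heisenberg nilmanifold, and with the leaves in (b) being its central tori.
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r:E\to V\times\R^k$, where $r=\binom{n+k}{k}$, be the restrictions to $E$ of the projections of $\R^{n+k}$ onto its coordinate $k$-planes. Let $A_j\subset V$ be the set over which $\alpha_j$ is invertible. A matrix of rank $k$ has a nonzero $k\times k$ minor, so the $A_j$ cover $V$.

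Put $P_0=V$ and $\rho_0=\rho$. For $j=1,\dots,r$, apply Proposition \ref{prop:step} to $P_{j-1}$ and to the pullbacks of $E$ and $\alpha_j$. We obtain a manifold $P_j=P_{j-1}\times Z_j$, an anchor $\rho_j=\rho_{j-1}'$ on it, and a map $g_j$ defined on $U_{\rho_{j-1}}$. Define
$$Z=Z_1\times\dots\times Z_r,\qquad \Theta(\rho)=\rho_r.$$
Then $Z$ depends only on $n$ and $k$, and $\Theta$ is a polynomial operator. By Proposition \ref{prop:leaves} and induction, $U_{\rho_j}$ is the preimage in $P_j$ of $U_\rho\cup A_1\cup\dots\cup A_j$. In particular, $\rho_r$ is injective everywhere.

Suppose that $\rho$ is involutive. Then every $\rho_j$ is involutive. We claim that each leaf of $\F_{\rho_j}$ either lies over $U_\rho$, or is a $k$-torus lying over a single point of $V\setminus U_\rho$. This is clear for $j=0$. For the inductive step we use Proposition \ref{prop:leaves}. A leaf of the first kind projects diffeomorphically onto a leaf of $\F_{\rho_{j-1}}$, so it inherits the property. A leaf of the second kind is a $k$-torus over a single point outside $U_{\rho_{j-1}}$, and hence over a single point of $V\setminus U_\rho$. The claim follows. For $j=r$ it gives (b) and the saturation of $U_\rho\times Z$.

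Over $U_\rho$ all the maps $g_j$ are defined. Extend $\Phi_{\lambda g_j}$ by the identity on $Z_{j+1}\times\dots\times Z_r$, and put
$$\Phi_\rho^\lambda=\Phi_{\lambda g_r}\circ\dots\circ\Phi_{\lambda g_1}.$$
This isotopy has the properties required in (a). Finally, if $E=V\times\R^k$, one step with $\alpha=\id$ suffices.
\end{proof}

The main theorem now follows by letting the anchor of a foliation tend to zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an analytic structure on $M$, taking the given one if $\F$ is analytic. By Lemma \ref{lem:analytic} there are an analytic subbundle $E\subset M\times\R^{n+k}$, where $n=\dim M$, and an isomorphism $\iota:E\to T\F$, which we may take analytic if $\F$ is. Regard $\iota$ as an anchor. Each multiple $t\iota$ is involutive, so Proposition \ref{prop:theta} provides foliations
$$\F_t=\Theta(t\iota),\qquad t\in\R.$$
The injective bundle maps $\Theta(t\iota)$ depend polynomially on $t$. Hence the $\F_t$ form a deformation, which is analytic if $\iota$ is.

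For $t\neq0$ the regular set of $t\iota$ is $M$, so $\F_t$ is isotopic to $\F\times0_Z$. For $t=0$ the regular set is empty, so every leaf of $\F_0$ is a $k$-torus. The foliation $\F_0=\Theta(0)$ was built from $M$ and $E$ alone. This proves the main assertion, together with (i) and (ii).

If $T\F$ is trivial, take $E=M\times\R^k$ and use the last assertion of Proposition \ref{prop:theta}. The leaves of $\F_0$ are then the orbits of a free $\T^k$-action. Conversely, suppose that $\F_0$ is a principal torus bundle with a deformation as in the theorem. Then $T\F_0$ is trivial, and by homotopy invariance so is $T\F_t$. Thus $T(\F\times0_Z)$ is trivial, and restricting it to $M\times\{w\}$ shows that $T\F$ is trivial. This proves (iii).
\end{proof}

\begin{remark}
The maps $t\iota$ are the anchors of the familiar adiabatic deformation of the Lie algebroid $T\F$, which contracts it to a bundle of abelian Lie algebras. That is not a deformation through foliations, because the anchor vanishes at $t=0$. The role of $\Theta$ is to restore injectivity while keeping, for $t\neq0$, the same foliation up to a trivial factor.
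\end{remark}

Since the central foliation forgets everything about $\F$ except its tangent bundle, we also get a stable classification of foliations up to deformation.

\begin{corollary}
Let $\F$ and $\F'$ be foliations of dimension $k\geq1$ on a closed manifold $M$. There is a closed manifold $Z$ for which $\F\times0_Z$ and $\F'\times0_Z$ are joined by a smooth path of foliations if and only if $T\F$ and $T\F'$ are isomorphic vector bundles.
\end{corollary}

\begin{proof}
Such a path gives an isomorphism of tangent bundles, which we restrict to $M\times\{w\}$. Conversely, if the bundles are isomorphic, Theorem \ref{thm:main} joins both products to the same foliation $\F_0$. We concatenate the two paths after making them stationary near their ends.
\end{proof}

\section{The universal torus bundle}

Two elementary observations reduce Theorem \ref{thm:universal} to Proposition \ref{prop:theta}. The first one makes the tangent bundle trivial without changing the transverse structure.

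\begin{lemma}\label{lem:frame}
Let $\F$ be a foliation of dimension $k$ on a closed $n$-manifold $M$. There is a fibre bundle $p:M'\to M$, with fibre $\Ss^{n+2}\times\Ss^3$, such that the pullback foliation $p^*\F$ has trivial tangent bundle.
\end{lemma}

\begin{proof}
Choose a bundle $E'$ of rank $n$ with $T\F\oplus E'$ trivial. Let $S$ be the unit sphere bundle of $E'\oplus\R^3$, and put $M'=S\times\Ss^3$. The vertical tangent bundle $T^vS$ satisfies $T^vS\oplus\R\cong E'\oplus\R^3$. Since $\Ss^3$ is parallelizable, the vertical tangent bundle of $p$ is $T^vS\oplus\R^3\cong E'\oplus\R^5$. Thus $T(p^*\F)\cong T\F\oplus E'\oplus\R^5$ is trivial.
\end{proof}

The second one places all manifolds of a given dimension inside a single manifold.

\begin{lemma}\label{lem:host}
For each $d\geq 1$ there are an integer $l\geq 1$ and a closed manifold $V$ such that $W\times\R^l$ embeds as an open subset of $V$ for every closed $d$-manifold $W$.
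\end{lemma}

\begin{proof}
Let $G$ be the Grassmannian of $d$-planes in $\R^{2d+1}$, with tautological bundle $\tau$. Choose a bundle $\nu$ with $TG\oplus\nu\cong G\times\R^a$. Let $X$ be the total space of $\nu\oplus\tau\oplus\R^{2d+1}$, and let $V$ be its fibrewise one-point compactification, a sphere bundle over $G$. Then $TX$ is the pullback of $\tau\oplus\R^l$, where $l=a+2d+1$.

Embed $W$ in $\R^{2d+1}$, and let $\gamma:W\to G$ be the Gauss map. The map $j(w)=(\gamma(w);0,0,w)$ embeds $W$ in $X$, and $j^*TX\cong TW\oplus\R^l$. The normal bundle of $j$ is therefore stably trivial. Its rank is $l>d$, so it is trivial, and a tubular neighbourhood gives the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $V$ and $l$ be given by Lemma \ref{lem:host} for $d=2n+5$, and fix an analytic structure on $V$. Let $E=V\times\R^{n+k+5}$, and take $Z$ and $\Theta$ from the last assertion of Proposition \ref{prop:theta}. The manifold $P=V\times Z$, foliated by central tori, is a principal torus bundle. It depends only on $n$ and $k$.

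Given $\F$, let $p:M'\to M$ be as in Lemma \ref{lem:frame}. Then $M'$ has dimension $d$, and $p^*\F$ has dimension $n+k+5$. Identify $M'\times\R^l$ with an open subset of $V$. On this subset, a trivialization of $T(p^*\F)$ defines an injective anchor $\iota$ with image $p^*\F\times0_{\R^l}$. Choose a smooth function $\beta\geq0$ on $\R^l$ that is positive exactly on the open unit ball $\Delta$. The anchor $\rho=\beta\iota$ has compact support, so it extends by zero to an involutive anchor on $V$, with regular set $M'\times\Delta$.

Put $\F_t=\Theta(t\rho)$ and $O=M'\times\Delta\times Z$. By Proposition \ref{prop:theta}, the leaves of $\F_0$ are the central tori, and so are the leaves of $\F_t$ outside $O$. For $t\neq0$, the foliation $\F_t|_O$ is the pullback of $\F\times0_{\Delta\times Z}$ by the fibre bundle
$$(p\times\id)\circ(\Phi^1_{t\rho})^{-1}:O\to M\times\Delta\times Z,$$
whose fibre $\Ss^{n+2}\times\Ss^3$ is closed and simply connected.
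\end{proof}

\begin{example}
Every finitely presented group is the fundamental group of a closed $4$-manifold. Taking $n=k=4$, we find one torus bundle whose small deformations, through compact foliations, have leaves with any prescribed finitely presented fundamental group. Likewise, every finitely generated group of diffeomorphisms of a closed $q$-manifold can be suspended over a closed surface. Taking $n=q+2$ and $k=2$, all these dynamical systems occur, multiplied by a trivial factor, arbitrarily close to one torus bundle. This cannot happen near a product $\T^k\times B$, where the holonomy is abelian.
\end{example}

\section{Rigidity in the large}\label{sec:large}

We now apply the construction to foliations that are already compact. The following lemma detects the failure of the Hausdorff property.

\begin{lemma}\label{lem:nonhausdorff}
Let $L$ be a closed connected manifold of positive dimension, $Z$ a closed manifold, and $y_0$ a point of a manifold $Y$ of positive dimension. Suppose that a foliation has an open saturated subset $L\times Z\times Y$ in which:
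\begin{enumerate}[(a)]
\item each leaf over $Y\setminus\{y_0\}$ lies over a single point of $Y$ and projects diffeomorphically onto $L$;
\item each leaf over $y_0$ projects to a single point of $L$.
\end{enumerate}
Then the space of leaves is not Hausdorff, and the volumes of the leaves in (a) are unbounded.
\end{lemma}

\begin{proof}
Take leaves $L_i$ over points $y_i\to y_0$ with $y_i\neq y_0$, and fix $x\neq x'$ in $L$. Let $p_i$ and $p_i'$ be the points of $L_i$ over $x$ and $x'$. After passing to a subsequence, they converge to points $p$ and $p'$ over $y_0$. By (b), these lie on different leaves. So the sequence $L_i$ has two limits in the space of leaves.

The projection to $L$ has zero derivative along the leaves over $y_0$. By compactness of $L\times Z$, its Jacobian along $L_i$ tends to zero uniformly. As it maps $L_i$ diffeomorphically onto $L$, the volume of $L_i$ tends to infinity.
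\end{proof}

\begin{theorem}\label{thm:leaf}
Let $L$ be a closed connected manifold of dimension $k\geq1$. There is a real analytic compact foliation of a closed connected manifold which, outside a saturated hypersurface, is a trivial fibration with fibre $L$, and whose leaves in that hypersurface are tori. It is not Hausdorff, its leaves have unbounded volume, and it is not rigid.
\end{theorem}

\begin{proof}
Give $L$ an analytic structure. Let $V=L\times\Ss^1$, let $E$ be the pullback of $TL$, and let $\iota:E\to TV$ be the inclusion. We realize $E$ as a subbundle of a trivial bundle using Lemma \ref{lem:analytic}. The anchors
$$\rho_s=(s+1-\cos\theta)\,\iota,\qquad s\in\R,$$
are involutive and form an analytic family. Hence the $\F_s=\Theta(\rho_s)$ form an analytic deformation of $\F_0$.

The regular set of $\rho_0$ is $L\times(\Ss^1\setminus\{0\})$. By Proposition \ref{prop:theta}, the foliation $\F_0$ is a trivial fibration with fibre $L$ over this set, while its leaves over $\theta=0$ are tori that project to points of $L$. By Lemma \ref{lem:nonhausdorff} it is not Hausdorff and has unbounded leaf volume. For $s>0$ the anchor $\rho_s$ is injective everywhere, so $\F_s$ is a fibration. It is then Hausdorff and not isomorphic to $\F_0$. Thus $\F_0$ is not rigid.
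\end{proof}

With $H^1(L,\R)=0$, this shows that the rigidity theorem of \cite{dhf} does not extend to all compact foliations. It also complements a theorem of Edwards, Millett and Sullivan \cite{ems}, which implies that an oriented compact foliation is Hausdorff if all of its leaves have positive Euler characteristic. The case $L=\Ss^2$ shows that it is not enough to ask this on a dense open set.

\smallskip

In large codimension no new factor is needed, because $Z$ fits inside a transversal. Some bound on the codimension is necessary, since compact foliations of codimension at most two are always Hausdorff \cite{ems,r,v}.

\begin{theorem}\label{thm:large}
For each $k\geq1$ there is an integer $q(k)$ with the following property. Let $\F$ be a compact Hausdorff foliation of dimension $k$ and codimension $q\geq q(k)$ on a closed manifold $M$. Then $M$ carries a compact foliation $\F_0$ that is not Hausdorff, and a deformation $\{\F_s\}_{s\in\R}$ of it, such that $\F_s$ is isotopic to $\F$ for every $s\neq0$.
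\end{theorem}

\begin{proof}
Let $L$ be a leaf with trivial holonomy. By Reeb stability \cite{e,r}, it has a saturated neighbourhood $L\times\R^q$ foliated as a product. Apply Proposition \ref{prop:theta} to $V=L$ and $E\cong TL$, and let $\iota:E\to TL$ be the isomorphism. The nilmanifold $Z$ depends only on $k$, and we set $q(k)=2\dim Z+1$.

The manifold $Z$ embeds in $\R^q$. As $Z$ is parallelizable, the normal bundle is stably trivial. Its rank is $l=q-\dim Z>\dim Z$, so it is trivial. We thus get an open saturated subset $L\times Z\times\R^l$ of $M$, foliated by the copies of $L$.

Choose a smooth compactly supported function $\lambda:\R^l\to[0,1]$ that equals $1$ on the unit ball, and put $\rho_{y,s}=(s^2+|y|^2)\,\iota$. For $(y,s)\neq(0,0)$, define $\F_s$ on the slice $L\times Z\times\{y\}$ as the image of the product foliation under $\Phi^{\lambda(y)}_{\rho_{y,s}}$. For $|y|<1$ this is $\Theta(\rho_{y,s})$, which extends smoothly across $(y,s)=(0,0)$. For large $|y|$ it is $\F$, so we can extend it by $\F$ to the rest of $M$.

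If $s\neq0$, replacing $\lambda$ by $u\lambda$, with $u\in[0,1]$, gives an isotopy from $\F$ to $\F_s$. The leaves of $\F_0$ are leaves of $\F$, graphs over $L$, or tori over $y=0$, so they are all compact. By Lemma \ref{lem:nonhausdorff}, $\F_0$ is not Hausdorff.
\end{proof}

So rigidity is a strictly local phenomenon: in large codimension, the isotopy class of a rigid compact Hausdorff foliation is never closed. Finally, Ehresmann's theorem has no counterpart for families of fibrations when the bases are not given in advance.

\begin{corollary}
Let $L$ and $L'$ be closed connected parallelizable manifolds of dimension $k\geq1$, for example any two closed connected orientable $3$-manifolds. There is a smooth family of foliations $\{\F_t\}_{t\in\R}$ of a closed manifold, each of them a fibration, whose fibre is $L$ for $t>0$, the torus $\T^k$ for $t=0$, and $L'$ for $t<0$.
\end{corollary}

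\begin{proof}
Let $V=L\times L'$ and $E=V\times\R^k$. Framings of the two factors give injective involutive anchors $\iota$ and $\iota'$, whose leaves are the copies of $L$ and of $L'$. Choose a smooth function $\beta\geq0$ that is positive exactly on $(0,\infty)$. For each $t$, at most one term of $\rho_t=\beta(t)\iota+\beta(-t)\iota'$ is nonzero, so $\rho_t$ is involutive. By the last assertion of Proposition \ref{prop:theta}, the family $\F_t=\Theta(\rho_t)$ is as required.
\end{proof}

\begin{thebibliography}{xxx}

\bibitem{b}
C Bonatti;
Diff\'eomorphismes commutants des surfaces et stabilit\'e des fibrations en tores;
{\em Topology} {\bf 29} (1990), 101--126.

\bibitem{bh}
C Bonatti, A Haefliger;
D\'eformations de feuilletages;
{\em Topology} {\bf 29} (1990), 205--229.

\bibitem{dhf}
M del Hoyo, RL Fernandes;
On deformations of compact foliations;
\texttt{arXiv:1807.10748}.

\bibitem{ems}
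R Edwards, K Millett, D Sullivan;
Foliations with all leaves compact;
{\em Topology} {\bf 16} (1977), 13--32.

\bibitem{e}
D Epstein;
Foliations with all leaves compact;
{\em Ann. Inst. Fourier} {\bf 26} (1976), 265--282.

\bibitem{er}
D Epstein, H Rosenberg;
Stability of compact foliations;
in {\em Geometry and Topology}, Lecture Notes in Mathematics 597, Springer (1977), 151--160.

\bibitem{ev}
D Epstein, E Vogt;
A counterexample to the periodic orbit conjecture in codimension 3;
{\em Ann. of Math.} {\bf 108} (1978), 539--552.

\bibitem{hi}
M Hirsch;
{\em Differential Topology};
Graduate Texts in Mathematics 33, Springer (1976).

\bibitem{lr}
R Langevin, H Rosenberg;
On stability of compact leaves and fibrations;
{\em Topology} {\bf 16} (1977), 107--111.

\bibitem{le}
P Lessa;
Reeb stability and the Gromov--Hausdorff limits of leaves in compact foliations;
\texttt{arXiv:1304.6204}.

\bibitem{m}
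C Morrey;
The analytic embedding of abstract real-analytic manifolds;
{\em Ann. of Math.} {\bf 68} (1958), 159--201.

\bibitem{nr}
MS Narasimhan, S Ramanan;
Existence of universal connections;
{\em Amer. J. Math.} {\bf 83} (1961), 563--572.

\bibitem{r}
G Reeb;
{\em Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees};
Actualit\'es Sci. Ind. 1183, Hermann (1952).

\bibitem{ri}
J Rib\'on;
Global stability of compact leaves of holomorphic foliations;
\texttt{arXiv:2612.12205}.

\bibitem{s}
D Sullivan;
A counterexample to the periodic orbit conjecture;
{\em Publ. Math. IH\'ES} {\bf 46} (1976), 5--14.

\bibitem{t}
D Turaev;
Maps close to identity and universal maps in the Newhouse domain;
{\em Comm. Math. Phys.} {\bf 335} (2015), 1235--1277.

\bibitem{v}
E Vogt;
Foliations of codimension 2 with all leaves compact;
{\em Manuscripta Math.} {\bf 18} (1976), 187--212.

\end{thebibliography}
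\end{document}
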